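\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\JS}{{\cal Z}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\spe}{\operatorname{sp}}

\title{Cohomological Dimension and Dimension Reduction for Non-simple ${\cal Z}$-stable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

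\maketitle

\begin{abstract}
A unital simple $\JS$-stable AH-algebra can always be rewritten with no dimension growth. We show that this fails without simplicity, even when arbitrary subhomogeneous building blocks are allowed. If a \CA\ is locally approximated by subhomogeneous algebras of topological dimension at most $n$, then certain composites of $n+1$ boundary maps vanish on $K_0$. Tensoring with $\JS$ does not remove this obstruction.

For commutative algebras tensored with the universal UHF-algebra $Q$ we prove the converse. The least dimension of subhomogeneous approximations of $C(X)\otimes Q$ equals the rational cohomological dimension of $X$, and it is attained by an AH-decomposition. We also construct, for every $n$, a unital $\JS$-stable ASH-algebra with finitely many ideals, each generated by a projection, for which the least dimension is exactly $n$. All these algebras have decomposition rank at most two.
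\end{abstract}

\section{Introduction}

The dimension of a compact space $X$ can be recovered from $C(X)$. For an inductive limit of matrix algebras over such spaces the situation is different, because one limit may have presentations of very different dimensions. Finding a presentation of low dimension has been a central step in the classification of amenable \CA s. The basic result is Gong's reduction theorem \cite{Gong}: a simple AH-algebra with very slow dimension growth can be rewritten using spaces of dimension at most three.

Lin \cite{Lin} classified monomorphisms up to asymptotic unitary equivalence and used this to remove the growth hypothesis. He showed that $A\otimes \JS$ is an AH-algebra with no dimension growth for every unital simple infinite dimensional AH-algebra $A$. Here $\JS$ is the Jiang--Su algebra. The general classification theorem (see \cite{CGSTW}) and Elliott's models \cite{Ell} go further. Every unital finite simple separable amenable $\JS$-stable \CA\ satisfying the UCT is an inductive limit of subhomogeneous algebras of topological dimension at most two.

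In this paper we ask whether simplicity is needed:
\begin{center}
\emph{Is every $\JS$-stable ASH-algebra approximated by subhomogeneous\\ algebras of bounded topological dimension?}
\end{center}
Several results point towards a positive answer. Gong, Jiang, Li and Pasnicu \cite{GJLP} reduced to dimension three all AH-algebras with no dimension growth and the ideal property (ideals are generated by their projections). Kirchberg and R{\o}rdam \cite{KR} and Santiago \cite{San} showed that tensoring $C_0(X)$ with ${\cal O}_2$, respectively with the Razak--Jacelon algebra, lowers the dimension to one. Tikuisis and Winter \cite{TW} proved that $C(X)\otimes\JS$ has decomposition rank at most two for every $X$. Elliott, Niu, Santiago and Tikuisis \cite{ENST} extended this to all $\JS$-stable ASH-algebras. Since the decomposition rank of a subhomogeneous algebra is its topological dimension \cite{W}, a positive answer would give a structural explanation of these bounds. It is known that homogeneous building blocks do not suffice (see \cite{TW}), but subhomogeneous ones are far more flexible. They already account for every simple algebra above.

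We show that the answer is negative, and we identify an invariant that is responsible. Write $\sd(A)$ for the least $n$ such that $A$ is locally approximated by subhomogeneous algebras of topological dimension at most $n$. To ideals $I_1,\dots,I_m$ of $A$ we attach a composite of $m$ boundary maps
$$
\partial: K_0\bigl(A/(I_1+\cdots+I_m)\bigr)\to K_m(I_1\cap\cdots\cap I_m).
$$
Our first theorem (\ref{OBS}) says that $\partial=0$ whenever $m>\sd(A)$. These maps vanish for simple algebras, and tensoring with $\JS$ does not kill them. They are higher analogues of the exponential and index maps, which obstruct real rank zero and stable rank one in \cite{LR}.

The obstruction is sharp in the basic case. Let $X$ be a compact metric space and let $Q$ be the universal UHF-algebra. We prove (\ref{MAIN}) that
\begin{equation}\label{formula}
\sd(C(X)\otimes Q)=\dim_{\Q}X,
\end{equation}
where $\dim_{\Q}X$ is the cohomological dimension with rational coefficients. Moreover, $C(X)\otimes Q$ is an inductive limit of matrix algebras over finite complexes of dimension at most $\dim_\Q X$. Thus tensoring with $Q$ replaces covering dimension by cohomological dimension, and no other unital tensor factor does better. For a cube nothing is gained. For some infinite dimensional spaces the dimension drops to one.

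Formula (\ref{formula}) needs an existence theorem. It replaces a map from $X$ to a polyhedron by a matrix-valued map into the $n$-skeleton. The scheme of the proof is taken from the Edwards--Walsh construction in dimension theory \cite{Wa}. Spaces of homomorphisms, whose homotopy type was found by Segal \cite{Seg} and by Dadarlat and N\'emethi \cite{DN}, play the part of the Eilenberg--MacLane spaces. The closest earlier result on the \CA\ side is Santiago's \cite{San}, where the tensor factor has zero $K$-theory and so no obstruction appears.

In the last section we draw the consequences. If $X$ is the Hilbert cube, the $\JS$-stable AH-algebra $C(X)\otimes Q$ has no subhomogeneous approximations of bounded dimension. So Lin's reduction theorem has no non-simple version. The failure does not need a large center or a large ideal lattice. For each $n$ we construct a unital $\JS$-stable ASH-algebra $A_n$ with finitely many ideals, each generated by a projection, such that $\sd(A_n)=n$ (\ref{IDEAL}). So the reduction theorem of \cite{GJLP} does not extend to ASH-algebras either, and every class of subhomogeneous models for non-simple $\JS$-stable algebras must contain blocks of arbitrarily large dimension. Other recent examples separating simple from non-simple behaviour, of real rank zero, are due to Liu and Zhang \cite{LZ}.

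We do not prove that the maps $\partial$ are the only obstruction for a general $\JS$-stable ASH-algebra. That would be the full non-simple reduction theorem, and it remains open (see \ref{open}).

\section{Preliminaries}

\begin{NN}
All \CA s are separable, ideals are closed and two-sided, and tensor products are minimal. The index of $K_m$ is read modulo $2$. We write $Q$ for the UHF-algebra with $K_0(Q)=\Q$. It is $\JS$-stable.
\end{NN}

\begin{df}\label{Dsd}
Let $D$ be subhomogeneous, and let $\Prim_k(D)$ be the locally compact Hausdorff space of classes of $k$-dimensional irreducible representations. The \emph{topological dimension} of $D$ is $\dim D=\max_k\dim\Prim_k(D)$.

For a \CA\ $A$ we write $\sd(A)\le n$ if, for every finite set ${\cal F}\subset A$ and every $\ep>0$, there is a subhomogeneous $C^*$-subalgebra $D\subset A$ with $\dim D\le n$ and ${\rm dist}(a,D)<\ep$ for all $a\in{\cal F}$. The least such $n$, or $\infty$, is denoted by $\sd(A)$.

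Passing to a quotient, a matrix algebra or the unitization does not increase $\dim D$. Hence it does not increase $\sd(A)$. If $A$ is an inductive limit of algebras $A_j$ with $\sd(A_j)\le n$, then $\sd(A)\le n$, whether or not the connecting maps are injective. A unital algebra with $\sd(A)<\infty$ is stably finite.
\end{df}

\begin{NN}\label{RSH}
We use a theorem of Phillips (Theorem 2.16 of \cite{Ph}). A unital subhomogeneous algebra with $\dim D\le n$ is obtained from the zero algebra by finitely many pullbacks of the form
\begin{equation}\label{pull}
D=\{(b,f)\in D'\oplus C(Y,M_k):\ \alpha(b)=f|_{Y_0}\}.
\end{equation}
Here $Y$ is a compact metric space with $\dim Y\le n$, the subset $Y_0$ is closed and possibly empty, and $\alpha:D'\to C(Y_0,M_k)$ is a unital homomorphism. The projection $D\to D'$ is surjective. Every irreducible representation of $D$ either factors through $D'$ or is equivalent to an evaluation $\ev_y$ with $y\in Y\setminus Y_0$.
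\end{NN}

\begin{NN}\label{ANR}
A compact semi-algebraic set has a semi-algebraic triangulation compatible with any finite family of closed semi-algebraic subsets. Semi-algebraic maps do not raise dimension, and those with finite fibres preserve it. See Chapters 2 and 9 of \cite{BCR}. In particular a compact semi-algebraic set $R$ is an absolute neighbourhood retract (ANR).

Let $Y_0$ be closed in a compact metric space $Y$. Every map $Y_0\to R$ extends to $Y$ if $R$ is contractible. The same holds if $R$ is $(d-1)$-connected and $\dim Y\le d$. See \cite{Hu}. Here $(-1)$-connected means non-empty.
\end{NN}

\begin{NN}\label{Hk}
Let $Z\subset\R^d$ be compact and semi-algebraic, for instance a finite simplicial complex. Denote by $H_k(Z)$ the space of unital homomorphisms $C(Z)\to M_k$. Each of them has the form $f\mapsto\sum_i f(z_i)q_i$, with distinct points $z_i$ and non-zero orthogonal projections $q_i$ of sum $1$. The set of these points is its spectrum $\spe\phi$.

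Evaluating on the coordinate functions identifies $H_k(Z)$ with the image of $U(k)\times Z^k$ under a polynomial map. So $H_k(Z)$ is compact and semi-algebraic. The set $\{(\phi,z):z\in\spe\phi\}$ is semi-algebraic and has finite fibres over $H_k(Z)$. Therefore
\begin{equation}\label{dimsp}
\dim\bigcup_{\phi\in\Sigma}\spe\phi\le\dim\Sigma
\end{equation}
for every semi-algebraic $\Sigma\subset H_k(Z)$.
\end{NN}

\begin{NN}\label{Segal}
Let $Z$ be a connected finite complex with base point $z_0$. Embed $H_k(Z)$ in $H_{k+1}(Z)$ by $\phi\mapsto\phi\oplus\ev_{z_0}$, and let $F(Z)=\bigcup_kH_k(Z)$, with the inductive limit topology. We use two known results.

(i) (Segal \cite{Seg}) Direct sum makes $F(Z)$ an infinite loop space, and $\pi_i(F(Z))$ is the $i$-th reduced connective $K$-homology group of $Z$. In particular these groups are finitely generated, and $F(Z)$ is $(n-1)$-connected if $Z$ is.

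(ii) (Dadarlat and N\'emethi, Section 6.4 of \cite{DN}) The connectivity of the pair $(F(Z),H_k(Z))$ tends to infinity with $k$.
\end{NN}

\begin{NN}\label{cdim}
Cohomology means \v{C}ech cohomology. Let $X$ be a compact metric space. One writes $\dim_{\Q}X\le n$ if the following equivalent conditions hold (see Section 1 of \cite{Dr}):

(a) $H^{n+1}(X,Y;\Q)=0$ for all closed $Y\subset X$;

(b) $H^n(X;\Q)\to H^n(Y;\Q)$ is surjective for all closed $Y\subset X$;

(c) $H^i(X,Y;\Q)=0$ for all closed $Y\subset X$ and all $i>n$.

\noindent These conditions pass to closed subsets. One has $\dim_\Q X\le\dim X$, with equality for finite complexes, and $\dim_\Q X=0$ if and only if $\dim X=0$.

We also use a theorem of Serre \cite{Se}. If $j$ is odd, every class in $H^j(X;\Q)$ has a non-zero multiple of the form $g^*[S^j]$ for some map $g:X\to S^j$. (Serre proved this for finite complexes, and every \v{C}ech class is pulled back from one.)
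\end{NN}

\begin{NN}\label{Kun}
If $I$ is an inductive limit of type I algebras, the product map $K_*(I)\otimes K_*(B)\to K_*(I\otimes B)$ is injective for every $B$, by the K\"unneth theorem \cite{Sch}. It is bijective for $B=\JS$. In particular the product of two classes of infinite order has infinite order.
\end{NN}

\section{Iterated boundary maps}

\begin{df}\label{Dbd}
Let $I_1,\dots,I_m$ be ideals of $A$, where $m\ge1$. For $0\le j\le m$ put
$$
J_j=I_1\cap\cdots\cap I_j,\qquad L_j=I_{j+1}+\cdots+I_m,\qquad A_j=J_j/(J_j\cap L_j),
$$
with $J_0=A$ and $L_m=0$. The lattice of ideals is distributive, so for $1\le j\le m$ we have an exact sequence
\begin{equation}\label{ses}
0\to A_j\to J_{j-1}/(J_{j-1}\cap L_j)\to A_{j-1}\to0.
\end{equation}
Composing the boundary maps of these sequences gives
$$
\partial: K_0\bigl(A/(I_1+\cdots+I_m)\bigr)\to K_m(I_1\cap\cdots\cap I_m).
$$
This map is natural for homomorphisms $A\to A'$ which take each $I_i$ into a given ideal $I_i'$. The \emph{depth} $\dep(A)$ is the supremum of those $m$ for which $\partial\ne0$ for some choice of ideals. It is $0$ if there is no such $m$.
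\end{df}

\begin{NN}\label{model}
The basic example is a corner of a cube. Put
$$
\Omega=[0,1)^m,\qquad V_i=\{t\in\Omega:t_i>0\},\qquad V=(0,1)^m,\qquad\Lambda=\Omega\setminus V.
$$
Take $A=C_0(\Omega)$ and $I_i=C_0(V_i)$. The middle term of (\ref{ses}) is $C_0((0,1)^{j-1}\times[0,1))$, which is contractible. So $\partial$ takes $[1]\in K_0(\C)$ to a generator $\beta_m$ of $K_m(C_0(V))$.

Now let $A$ be arbitrary, and let $\rho:C_0(\Omega)\to A$ be a homomorphism with $\rho(C_0(V_i))\subset I_i$ for all $i$. Modulo $\sum_iI_i$ it has the form $f\mapsto f(0)p$ for a projection $p$. By naturality,
\begin{equation}\label{nat}
\partial[p]=\rho_*(\beta_m)\quad\text{in } K_m(I_1\cap\cdots\cap I_m).
\end{equation}
\end{NN}

\begin{NN}\label{RS}
The one-point compactification $\Omega^+$ is $[0,1]^m$ with the union of the faces $\{t_i=1\}$ collapsed to a point. The map
$$
t\mapsto \Bigl(\prod_i(1-t_i)\Bigr)\cdot(1,t_1,\dots,t_m)
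$$
realizes it as a semi-algebraic subset of $\R^{m+1}$. We identify homomorphisms $C_0(\Omega)\to M_k$ with points of $H_k(\Omega^+)$.

Fix $k$. For a non-empty $S\subset\{1,\dots,m\}$ put
$$
\Omega_S=\{t\in\Omega:t_i=0\text{ for }i\in S\},\qquad R_S=H_k(\Omega_S^+).
$$
Put $R_\emptyset=H_k(\Lambda^+)$. Thus $\phi\in R_S$ means that $\phi$ kills $C_0(V_i)$ for all $i\in S$, and $\phi\in R_\emptyset$ means that $\phi$ kills $C_0(V)$. We have $R_T\subset R_S$ whenever $S\subset T$.
\end{NN}

\begin{lem}\label{conn}
If $S$ is a non-empty proper subset of $\{1,\dots,m\}$, then $R_S$ is contractible. The space $R_\emptyset$ is $(m-2)$-connected.
\end{lem}

\begin{proof}
Choose $j\notin S$. Moving the coordinate $t_j$ linearly to $1$ contracts $\Omega_S^+$ to its base point, and this induces a contraction of $R_S$. In the same way $H=H_k(\Omega^+)$ is contractible.

Triangulate $H$ semi-algebraically so that $R_\emptyset$ is a subcomplex, and let $H^{(m-1)}$ be the $(m-1)$-skeleton. By (\ref{dimsp}) there is a point $z\in V$ which is not in the spectrum of any element of $H^{(m-1)}$. It is not in the spectrum of any element of $R_\emptyset$ either.

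Radial projection from $z$ onto the boundary of $[0,1]^m$ induces a retraction $r:\Omega^+\setminus\{z\}\to\Lambda^+$. Applying $r$ to the points of the spectrum gives a retraction of $R_\emptyset\cup H^{(m-1)}$ onto $R_\emptyset$.

Let $\gamma:S^j\to R_\emptyset$ with $j\le m-2$. It extends to a map of the disc into $H$. By cellular approximation we may assume that the extension takes values in $R_\emptyset\cup H^{(m-1)}$. Composing with the retraction shows that $\gamma$ is null-homotopic in $R_\emptyset$.
\end{proof}

\begin{lem}\label{lift}
Let $D$ be a unital subhomogeneous \CA\ with $\dim D\le m-1$, and let $I_1,\dots,I_m$ be ideals of $D$. Let $a\in D$ be a projection modulo $\sum_iI_i$. Then there is a homomorphism $\rho:C_0(\Omega)\to D$ such that

{\rm (1)} $\rho(C_0(V_i))\subset I_i$ for $i=1,\dots,m$;

{\rm (2)} $\rho(f)-f(0)a\in\sum_iI_i$ for all $f\in C_0(\Omega)$;

{\rm (3)} $\rho(C_0(V))=0$.
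\end{lem}

\begin{proof}
We use induction on the number of pullbacks in \ref{RSH}. There is nothing to prove for $D=0$. Let $D$ be as in (\ref{pull}), with $\dim Y\le m-1$, and let $\pi:D\to D'$ be the projection. Let $\rho':C_0(\Omega)\to D'$ satisfy (1)--(3) for the ideals $\pi(I_i)$ and the element $\pi(a)$.

For $S\subset\{1,\dots,m\}$ define the closed set
$$
Y_S=\{y\in Y:\ \ev_y(I_i)=0\text{ for all }i\in S\}.
$$
Thus $Y_\emptyset=Y$. Write $S_0=\{1,\dots,m\}$. We construct a continuous map $h:Y\to R_\emptyset$ such that
\begin{align}
h(y)(f)&=\alpha(\rho'(f))(y)&&\text{for } y\in Y_0,\label{h1}\\
h(y)(f)&=f(0)\ev_y(a)&&\text{for } y\in Y_{S_0},\label{h2}\\
h(y)&\in R_T&&\text{for } y\in Y_T\text{ and every }T.\label{h3}
\end{align}

For $y\in Y_{S_0}$ the matrix $\ev_y(a)$ is a projection, so (\ref{h2}) defines a continuous map $Y_{S_0}\to R_{S_0}$. For $y\in Y_0$ we have $\ev_y(d)=\alpha(\pi(d))(y)$ for all $d\in D$. Hence property (2) of $\rho'$ shows that (\ref{h1}) and (\ref{h2}) agree on $Y_0\cap Y_{S_0}$. Properties (1) and (3) of $\rho'$ give (\ref{h3}) on $Y_0$. So $h$ is defined on $Y_0\cup Y_{S_0}$ and satisfies (\ref{h3}) there.

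List the proper subsets $S$ of $S_0$ in order of decreasing cardinality, and extend $h$ over the sets $Y_S$ one at a time. Suppose that we have reached $S$. Then $h$ is defined on a closed set $W$ which contains $Y_T$ for all $T\supsetneq S$, and it maps $W\cap Y_S$ into $R_S$. By \ref{conn} and \ref{ANR} this restriction extends to a map $Y_S\to R_S$. Only the last step, $S=\emptyset$, uses that $\dim Y\le m-1$.

If $y\in Y_S\setminus W$ and $y\in Y_T$, then $y\in Y_{S\cup T}$. This forces $T\subset S$, so that $h(y)\in R_S\subset R_T$. Thus (\ref{h3}) is preserved, and the construction of $h$ is complete.

By (\ref{h1}), the formula
$$
\rho(f)=\bigl(\rho'(f),\ y\mapsto h(y)(f)\bigr)
$$
defines a homomorphism into $D$. It clearly satisfies (3). An element belongs to an ideal if it is killed by all irreducible representations which kill that ideal. For representations which factor through $D'$, the vanishing required for (1) and (2) follows from the properties of $\rho'$. For the representations $\ev_y$ it follows from (\ref{h3}) and (\ref{h2}).
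\end{proof}

\begin{thm}\label{OBS}
For every \CA\ $A$ one has $\dep(A)\le\sd(A)$.
\end{thm}

\begin{proof}
Let $\sd(A)<m$ and let $I_1,\dots,I_m$ be ideals of $A$. By naturality we may replace $A$ by its unitization. After passing to a matrix algebra it is enough to show that $\partial[p]=0$ for a projection $p\in A/\sum_iI_i$.

Lift $p$ to a positive contraction $a\in A$, and write $a-a^2=\sum_ib_i$ with $b_i\in I_i$. Let $0<\ep<1$. Choose a subhomogeneous $C^*$-subalgebra $D\subset A$ with $1_A\in D$ and $\dim D\le m-1$, containing a self-adjoint element $a'$ and elements $b_i'$ such that
$$
\|a-a'\|<\ep\qquad\text{and}\qquad\|b_i-b_i'\|<\ep.
$$
The map $D/(D\cap I_i)\to A/I_i$ is isometric, so ${\rm dist}(b_i',D\cap I_i)<\ep$. Also
$$
\Bigl\|a'-(a')^2-\sum_ib_i'\Bigr\|<(4+m)\ep.
$$
Hence the image of $a'-(a')^2$ in $D/\sum_i(D\cap I_i)$ has norm less than $(4+2m)\ep$.

If $\ep$ is small enough, functional calculus gives a projection $p'\in D/\sum_i(D\cap I_i)$ whose image in $A/\sum_iI_i$ is at distance less than $1$ from $p$. Apply \ref{lift} to $D$, the ideals $D\cap I_i$ and a lift of $p'$. By (\ref{nat}) and property (3), we get $\partial[p']=\rho_*(\beta_m)=0$. By naturality, $\partial[p]=0$.
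\end{proof}

\begin{cor}\label{tens}
Let $A$ be unital, let $I_1,\dots,I_m$ be ideals of $A$, and suppose that $I=\bigcap_iI_i$ is an inductive limit of type I algebras. Let $\rho:C_0(\Omega)\to A$ be a homomorphism with $\rho(C_0(V_i))\subset I_i$ for all $i$.

{\rm (1)} If $\rho_*(\beta_m)\ne0$ in $K_m(I)$, then $\sd(A\otimes\JS)\ge m$.

{\rm (2)} If $\rho_*(\beta_m)$ has infinite order, then $\sd(A\otimes B)\ge m$ for every non-zero unital \CA\ $B$.
\end{cor}

\begin{proof}
Let $B$ be unital, and consider $\rho\otimes1_B$ and the ideals $I_i\otimes B$. An intersection of ideals is their product, so $\bigcap_i(I_i\otimes B)=I\otimes B$. By (\ref{nat}), the class $\rho_*(\beta_m)\times[1_B]$ lies in the range of $\partial$. By \ref{OBS} it suffices to see that this class is non-zero.

In case (1) this follows from \ref{Kun}. In case (2) we may assume that $\sd(A\otimes B)<\infty$. Then $B$ is stably finite, so $[1_B]$ has infinite order, and \ref{Kun} applies again.
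\end{proof}

\section{An existence theorem}

Throughout this section $n\ge1$, and $X$ is a compact metric space with $\dim_\Q X\le n$. For a finite complex $Z$, define
$$
\mu_k:H_N(Z)\to H_{Nk}(Z),\qquad\mu_k(\phi)=\phi\otimes1_k.
$$
We order the bases of tensor products lexicographically. Then $\mu_l\circ\mu_k=\mu_{kl}$, and $\mu_k$ is compatible with the embeddings in \ref{Segal}. So it defines a self-map of $F(Z)$. On each $H_N(Z)$ it differs from the $k$-fold direct sum by conjugation with a fixed unitary. It therefore acts on $\pi_*(F(Z))$ as multiplication by $k$.

\begin{lem}\label{ext}
Let $Z$ be an $(n-1)$-connected finite complex, let $Y\subset X$ be closed, and let $u:Y\to H_N(Z)$ be continuous. Then there is an integer $k\ge1$ such that $\mu_k\circ u$ extends to a continuous map $X\to H_{Nk}(Z)$.
\end{lem}

\begin{proof}
Write $F=F(Z)$ and $H_M=H_M(Z)$. Let $T$ be the mapping telescope of
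$$
F\stackrel{\mu_2}{\longrightarrow}F\stackrel{\mu_3}{\longrightarrow}F\stackrel{\mu_4}{\longrightarrow}\cdots.
$$
It is a simple space of the homotopy type of a CW complex, and $\pi_*(T)=\pi_*(F)\otimes\Q$. So the inclusion of the first copy of $F$ in $T$ is a rationalization. The rationalization of a connected $H$-space of finite type is a weak product of Eilenberg--MacLane spaces (see \cite{HMR}). By (i) of \ref{Segal}, $T$ is therefore homotopy equivalent to a weak product of spaces $K(G_i,i)$, where $i\ge n$ and each $G_i$ is a finite dimensional rational vector space.

Since $Y$ is compact, the composite $Y\to H_N\to F\to T$ factors up to homotopy through a finite subproduct. By (c) of \ref{cdim}, the restriction $H^i(X;G_i)\to H^i(Y;G_i)$ is surjective for $i\ge n$. So there is a map $X\to T$ whose restriction to $Y$ is homotopic to this composite.

The map and the homotopy have compact images. They therefore lie in a finite part of the telescope and, at each stage, in some $H_M$. We obtain integers $k$ and $M\ge Nk$ and a map $v:X\to H_M$ such that $v|_Y$ is homotopic in $H_M$ to $\mu_k\circ u$. Since $H_M$ is an ANR, the homotopy extension theorem allows us to assume that
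$$
v|_Y=\mu_k\circ u.
$$

It remains to remove the extra copies of $\ev_{z_0}$. The pair $(H_M,H_{Nk})$ is a finite CW pair, of dimension $d$, say. By (ii) of \ref{Segal}, choose $l$ so large that $(F,H_{Nkl})$ is $d$-connected. The map of pairs
$$
\mu_l:(H_M,H_{Nk})\to(F,H_{Nkl})
$$
is then homotopic, relative to $H_{Nk}$, to a map $w:H_M\to H_{Nkl}$. The map $w\circ v:X\to H_{Nkl}$ extends $\mu_{kl}\circ u$.
\end{proof}

\begin{thm}\label{EX}
Let $P$ be a finite simplicial complex with $n$-skeleton $P^{(n)}$, and let $g:X\to P$ be continuous. Then there are an integer $N\ge1$ and a continuous map
$$
X\to H_N(P^{(n)}),\qquad x\mapsto\psi_x,
$$
such that $\spe\psi_x\subset\sigma$ whenever $\sigma$ is a closed simplex containing $g(x)$. The integer $N$ may be taken divisible by any given integer.
\end{thm}

\begin{proof}
On $g^{-1}(P^{(n)})$ put $N=1$ and $\psi_x=\ev_{g(x)}$. We now add the remaining simplices one at a time, in order of increasing dimension.

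Suppose that $\psi$ has been defined on $g^{-1}(P')$, where $P'\supset P^{(n)}$ is a subcomplex containing all proper faces of the next simplex $\sigma$. If $g(x)\in\partial\sigma$, then $\spe\psi_x\subset\sigma^{(n)}$. So $\psi$ restricts to a map
$$
g^{-1}(\partial\sigma)\to H_N(\sigma^{(n)}).
$$
The complex $\sigma^{(n)}$ is $(n-1)$-connected, and $\dim_\Q g^{-1}(\sigma)\le n$. By \ref{ext}, after replacing $\psi$ by $\mu_k\circ\psi$ on all of $g^{-1}(P')$, this restriction extends to a map $g^{-1}(\sigma)\to H_{Nk}(\sigma^{(n)})$.

The two maps fit together on $g^{-1}(P'\cup\sigma)$. If $g(x)$ is in the interior of $\sigma$, every closed simplex containing $g(x)$ contains $\sigma$. So the condition on spectra is preserved. The process ends after finitely many steps. One more amplification gives the last assertion.
\end{proof}

\begin{lem}\label{fact}
Let $C=C(Y,M_k)$ for a finite complex $Y$, and let $\phi:C\to C(X,M_l)$ be a unital homomorphism. Let ${\cal F}\subset C$ and ${\cal G}\subset C(X,M_l)$ be finite sets, and let $\ep>0$. Then there are a finite complex $Y'$ with $\dim Y'\le n$, an integer $N$ divisible by any given integer, unital homomorphisms
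$$
\theta:C\to C(Y',M_l),\qquad\phi':C(Y',M_l)\to C(X,M_l\otimes M_N),
$$
and elements $h_a\in C(Y',M_l)$, for $a\in{\cal G}$, such that

{\rm (1)} $\|\phi'(\theta(f))-\phi(f)\otimes1_N\|<\ep$ for all $f\in{\cal F}$;

{\rm (2)} $\|\theta(f)\|\le\|\phi(f)\|+\ep$ for all $f\in{\cal F}$;

{\rm (3)} $\|\phi'(h_a)-a\otimes1_N\|<\ep$ for all $a\in{\cal G}$.
\end{lem}

\begin{proof}
Let $H$ be the space of unital homomorphisms $C\to M_l$. As in \ref{Hk}, it is a compact semi-algebraic set. So $\Theta=H\times(M_l)^{\cal G}$ is a closed subset and a neighbourhood retract of a Euclidean space. The homomorphism $\phi$ and the elements of ${\cal G}$ define a map $w_0:X\to\Theta$.

Take a finite open cover $\{U_v\}$ of $X$ and points $x_v\in U_v$. Let $P$ be the nerve of the cover, and let $g:X\to P$ be given by a subordinate partition of unity. Extend $v\mapsto w_0(x_v)$ linearly over $P$. If the cover is fine enough, we may compose with the retraction to get a map $w:P\to\Theta$. Its components are a unital homomorphism $\tilde\theta:C\to C(P,M_l)$ and elements $\tilde h_a\in C(P,M_l)$.

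Again if the cover is fine enough, we have
\begin{equation}\label{near}
\|\tilde\theta(f)(z)-\phi(f)(x)\|<\ep\qquad\text{and}\qquad\|\tilde h_a(z)-a(x)\|<\ep
\end{equation}
for $f\in{\cal F}$ and $a\in{\cal G}$, whenever $z$ lies in a simplex all of whose vertices $v$ satisfy $x\in U_v$. Every simplex has this property for some $x$. The smallest simplex containing $g(x)$ has it for $x$.

Put $Y'=P^{(n)}$, and let $\theta$ and $h_a$ be the restrictions of $\tilde\theta$ and $\tilde h_a$ to $Y'$. Then (2) follows from (\ref{near}). Let $\psi$ be given by \ref{EX}, and define $\phi'(h)(x)=({\rm id}_{M_l}\otimes\psi_x)(h)$. If $\psi_x=\sum_i\ev_{z_i}(\cdot)\,q_i$, then $\phi'(h)(x)=\sum_ih(z_i)\otimes q_i$. Therefore
$$
\|\phi'(h)(x)-b\otimes1_N\|=\max_i\|h(z_i)-b\|\qquad\text{for all }b\in M_l.
$$
The points $z_i$ lie in the smallest simplex containing $g(x)$. So (1) and (3) follow from (\ref{near}).
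\end{proof}

\section{The dimension of $C(X)\otimes Q$}

\begin{lem}\label{ess}
Let $X$ be a compact metric space with $\dim_\Q X\ge m\ge1$. Then there are a closed subset $X'\subset X$ and a map $f:X'\to[0,1]^m$ such that $f^*(\beta_m)$ has infinite order in $K_m(C_0(f^{-1}(V)))$.
\end{lem}

\begin{proof}
Let $[V]$ be a generator of $H^m_c(V;\Z)$. The Chern character of $f^*(\beta_m)$ is $\pm f^*[V]$. So it suffices to arrange that $f^*[V]\ne0$ in $H^m_c(f^{-1}(V);\Q)$.

Suppose that $m$ is odd. By (a) of \ref{cdim} there is an open set $U\subset X$ with $H^m_c(U;\Q)\ne0$. By Serre's theorem there is a based map $g:U^+\to S^m$ with $g^*[S^m]\ne0$ rationally. Identify the complement of the base point of $S^m$ with $\R^m$. Put $X'=g^{-1}([0,1]^m)$ and $f=g|_{X'}$. The natural map $H_c^m(f^{-1}(V);\Q)\to H^m_c(U;\Q)$ takes $f^*[V]$ to $\pm g^*[S^m]$. Hence $f^*[V]\ne0$.

Suppose that $m$ is even. By (b) of \ref{cdim} there are a closed set $Y\subset X$ and a class in $H^{m-1}(Y;\Q)$ which does not extend to $X$. By Serre's theorem we may assume that this class is $g^*[S^{m-1}]$ for a map $g$ from $Y$ to the boundary of $[0,1]^m$. Put $X'=X$ and extend $g$ to $f:X\to[0,1]^m$. The natural map $H_c^m(f^{-1}(V);\Q)\to H^m(X,Y;\Q)$ takes $f^*[V]$, up to sign, to the coboundary of $g^*[S^{m-1}]$. This coboundary is not zero.
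\end{proof}

\begin{NN}\label{corner}
A map $f:X'\to[0,1]^m$ gives data as in \ref{tens}. Extend functions in $C_0(\Omega)$ by zero to the faces $\{t_i=1\}$, and put
$$
\rho(h)=h\circ f\in C(X'),\qquad I_i=C_0(f^{-1}(V_i)).
$$
Then $\bigcap_iI_i=C_0(f^{-1}(V))$ and $\rho_*(\beta_m)=f^*(\beta_m)$.
\end{NN}

\begin{thm}\label{MAIN}
Let $X$ be a non-empty compact metric space and let $n\ge0$. The following are equivalent:

{\rm (1)} $\dim_\Q X\le n$;

{\rm (2)} $C(X)\otimes Q$ is an inductive limit of algebras $C(Y_j,M_{k_j})$, where the $Y_j$ are finite complexes of dimension at most $n$;

{\rm (3)} $\sd(C(X)\otimes Q)\le n$;

{\rm (4)} $\sd(C(X)\otimes B)\le n$ for some non-zero unital \CA\ $B$.
\end{thm}

\begin{proof}
It is clear that (2) implies (3) and that (3) implies (4).

Suppose that (1) fails. Apply \ref{ess} with $m=n+1$. By \ref{corner} and (2) of \ref{tens}, we have $\sd(C(X')\otimes B)\ge n+1$ for every non-zero unital $B$. This algebra is a quotient of $C(X)\otimes B$, so (4) fails.

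It remains to show that (1) implies (2). If $n=0$, then $X$ is totally disconnected and (2) is clear. Let $n\ge1$. Start with $C_1=\C$, $l_1=1$ and the unital map $\phi_1:C_1\to C(X)$.

Suppose that we have a unital homomorphism $\phi_j:C_j\to C(X,M_{l_j})$ and finite sets ${\cal F}_j\subset C_j$ and ${\cal G}_j\subset C(X,M_{l_j})$. Apply \ref{fact} with $\ep=2^{-j}$ and with $N$ divisible by $j$. Put $l_{j+1}=l_jN$. We obtain $C_{j+1}=C(Y_{j+1},M_{l_j})$ with $\dim Y_{j+1}\le n$, unital homomorphisms
$$
\theta_j:C_j\to C_{j+1},\qquad\phi_{j+1}:C_{j+1}\to C(X,M_{l_{j+1}}),
$$
and elements $h_a\in C_{j+1}$ for $a\in{\cal G}_j$. The inductive limit of the algebras $C(X,M_{l_j})$ under the maps $a\mapsto a\otimes1$ is $C(X)\otimes Q$. We regard them as subalgebras of this limit. Write $\theta_{i,j}:C_i\to C_j$ for the composite connecting maps.

The finite sets are chosen, as the induction proceeds, with the following properties. The sets ${\cal G}_j$ increase and have dense union in $C(X)\otimes Q$. The set ${\cal F}_{j+1}$ contains $\theta_j({\cal F}_j)$ and all $h_a$ with $a\in{\cal G}_j$. Finally, each $C_i$ has a countable dense subset every element $f$ of which satisfies $\theta_{i,j}(f)\in{\cal F}_j$ for all large $j$.

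Let $C=\lim_j(C_j,\theta_j)$. By (1) of \ref{fact}, the formula
$$
\Phi(\theta_{i,\infty}(f))=\lim_{j\to\infty}\phi_j(\theta_{i,j}(f))
$$
defines a homomorphism $\Phi:C\to C(X)\otimes Q$. For $f$ in the chosen dense subset of $C_i$ and for large $j$, (2) of \ref{fact} gives
$$
\|\theta_{i,j+1}(f)\|\le\|\phi_j(\theta_{i,j}(f))\|+2^{-j}.
$$
So $\Phi$ is isometric. For $a\in{\cal G}_j$, (1) and (3) of \ref{fact} give
$$
\|\Phi(\theta_{j+1,\infty}(h_a))-a\|\le2^{-j}+\sum_{i>j}2^{-i}=2^{1-j}.
$$
So $\Phi$ has dense range. It is therefore an isomorphism.
\end{proof}

\begin{cor}\label{genB}
Let $X$ be a non-empty compact metric space, and let $B$ be a non-zero unital \CA\ with $B\cong B\otimes Q$. Then
$$
\dim_\Q X\le\sd(C(X)\otimes B)\le\dim_\Q X+\sd(B).
$$
\end{cor}

\begin{proof}
The first inequality is contained in \ref{MAIN}. For the second, write $C(X)\otimes B\cong(C(X)\otimes Q)\otimes B$ and use (2) of \ref{MAIN}, together with the inequality $\dim(C(Y,M_k)\otimes D)\le\dim Y+\dim D$ for subhomogeneous $D$.
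\end{proof}

There are infinite dimensional compact metric spaces with $\dim_\Q X=1$ (see \cite{Dr}). For these, \ref{MAIN} writes $C(X)\otimes Q$ as an inductive limit of matrix algebras over finite graphs.

\section{Failure of dimension reduction}

\begin{cor}\label{cube}
Let $X$ be a finite complex of dimension $n$. Then $\sd(C(X)\otimes M)=n$ for every UHF-algebra $M$, and
$$
n\le\sd(C(X)\otimes\JS)\le n+1.
$$
If $X$ is the Hilbert cube, then $\sd(C(X)\otimes B)=\infty$ for every non-zero unital $B$. In particular, there is a unital $\JS$-stable AH-algebra which is not an inductive limit of subhomogeneous algebras of bounded topological dimension.
\end{cor}

\begin{proof}
The lower bounds follow from \ref{MAIN}. The upper bounds hold because $M$ and $\JS$ are inductive limits of subhomogeneous algebras of dimension $0$ and $1$, respectively. For the last assertion take $B=Q$.
\end{proof}

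The next example shows that $Q$ cannot be replaced by $\JS$ in (\ref{formula}), not even up to an additive constant.

\begin{exm}
Let $p$ be a prime and let $\Pi$ be the Pontryagin surface for $p$. It satisfies $\dim\Pi=\dim_{\Z/p}\Pi=2$ and $\dim_\Q\Pi=1$. Cohomological dimension over a field is additive under products (see \cite{Dr} for these facts). We claim that
$$
\sd(C(\Pi^k)\otimes Q)=k\qquad\text{and}\qquad\sd(C(\Pi^k)\otimes\JS)\ge2k.
$$
The equality follows from \ref{MAIN}.

For the inequality, choose an open set $U\subset\Pi$ with $H^2_c(U;\Z/p)\ne0$. Since $\dim\Pi=2$, this group is $H^2_c(U;\Z)\otimes\Z/p$, and by Hopf's theorem every integral class of degree $2$ is induced by a based map $g:U^+\to S^2$. Choose $g$ so that $g^*[S^2]$ is not divisible by $p$. Define $f:X'\to[0,1]^2$ from $g$ as in the first case of the proof of \ref{ess}.

The first Chern class of $f^*(\beta_2)$ maps to $\pm g^*[S^2]$, so $f^*(\beta_2)$ is not divisible by $p$. Hence its $k$-th tensor power is non-zero. By \ref{Kun}, the map $f^{\times k}:(X')^k\to[0,1]^{2k}$ pulls $\beta_{2k}$ back to a non-zero class. Now apply \ref{corner} and (1) of \ref{tens} to the quotient $C((X')^k)$ of $C(\Pi^k)$.
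\end{exm}

We turn to algebras with finitely many ideals.

\begin{lem}\label{E}
There is a unital \CA\ $E$ with the following properties:

{\rm (1)} $E$ is an inductive limit of one-dimensional subhomogeneous algebras;

{\rm (2)} $E$ has exactly one ideal $J$ other than $0$ and $E$, and $J$ is generated by a projection;

{\rm (3)} there is a homomorphism $\rho:C_0([0,1))\to E$ such that $\rho(C_0((0,1)))\subset J$ and $\rho_*(\beta_1)$ has infinite order in $K_1(J)$.
\end{lem}

\begin{proof}
Put $a_1=b_1=1$, $a_{j+1}=3a_j$ and $b_{j+1}=a_j+4b_j$. Let $D_j$ consist of those $f\in C([0,1],M_{a_j+b_j})$ for which
$$
f(0)=\lambda\oplus c,\qquad f(1)=\mu\oplus c
$$
for some $\lambda,\mu\in M_{a_j}$ and $c\in M_{b_j}$. The irreducible representations of $D_j$ are $\lambda$, $\mu$, $c$ and the evaluations at points of $(0,1)$. Let $J_j\subset D_j$ be the ideal defined by $\lambda=\mu=0$.

Fix a dense sequence $(t_j)$ in $(0,1)$, and define
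$$
\phi_j(f)(t)=W_j^*\,{\rm diag}\bigl(f(t),f(0),f(1),f(t_j)\bigr)\,W_j.
$$
Here $W_j$ is the permutation matrix which moves the upper left $a_j\times a_j$ corners of the first three summands to the front. Then
$$
\phi_j(f)(0)=(\lambda\oplus\lambda\oplus\mu)\oplus c',\qquad\phi_j(f)(1)=(\mu\oplus\lambda\oplus\mu)\oplus c',
$$
where $c'=c\oplus c\oplus c\oplus f(t_j)$. So $\phi_j$ is a unital embedding of $D_j$ in $D_{j+1}$, and $\phi_j^{-1}(J_{j+1})=J_j$. Put $E=\lim_j(D_j,\phi_j)$ and $J=\lim_jJ_j$. Property (1) is clear.

The quotient $E/J$ is the AF-algebra with constant multiplicity matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, so it is simple. Let $I$ be a non-zero ideal of $E$. It contains a non-zero element $f$ of some $D_j$. Up to a constant permutation, the image of $f$ in each later algebra is the direct sum of $f$ and a constant function.

There are infinitely many $i\ge j$ with $f(t_i)\ne0$. For such an $i$, the image of $f$ in $D_{i+1}$ has a non-zero constant summand inside the block $c$. It is therefore non-zero in every irreducible representation of $D_{i+1}$ which does not kill $J_{i+1}$. So $J_{i+1}\subset I$, and hence $J\subset I$. It follows that the only ideals of $E$ are $0$, $J$ and $E$. In particular $J$ is generated by the constant projection $0\oplus1\in J_1$. This proves (2).

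Define $\rho(h)=h\oplus0\in D_1$. It maps $C_0((0,1))$ into $J_1$. Elements of $J_j$ satisfy $f(0)=f(1)$. So the winding number of the determinant defines a homomorphism $K_1(J_j)\to\Z$. These homomorphisms are compatible with the maps $\phi_j$, because the added summands are constant. The resulting homomorphism $K_1(J)\to\Z$ takes $\rho_*(\beta_1)$ to $\pm1$. This proves (3).
\end{proof}

\begin{thm}\label{IDEAL}
For every $n\ge1$ there is a unital $\JS$-stable ASH-algebra $A_n$ with $2^n$ primitive ideals, such that every ideal is generated by a projection and
$$
\dep(A_n)=\sd(A_n)=n.
$$
Moreover, $\sd(A_n\otimes B)\ge n$ for every non-zero unital $B$. There is also a unital $\JS$-stable ASH-algebra $A_\infty$ with the ideal property and $\sd(A_\infty)=\infty$.
\end{thm}

\begin{proof}
Let $E$, $J$ and $\rho$ be as in \ref{E}, and put $A_n=E^{\otimes n}\otimes Q$. Since $E$ is nuclear, $\Prim(A_n)=\Prim(E)^n$, and this space has $2^n$ points. Every non-zero ideal is a finite sum of ideals $N_1\otimes\cdots\otimes N_n\otimes Q$ with each $N_i\in\{J,E\}$. Each of these is generated by a projection. A finite sum of such ideals is generated by a single projection, since orthogonal copies of the generators fit into a matrix subalgebra of $Q$.

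The algebra $A_n$ is an inductive limit of matrix algebras over the algebras $D_j^{\otimes n}$. The spectrum of $D_j^{\otimes n}$ is a finite union of locally closed sets homeomorphic to open cubes of dimension at most $n$. By the sum theorem for covering dimension, $\dim D_j^{\otimes n}\le n$. So $\sd(A_n)\le n$.

Let $I_i\subset E^{\otimes n}$ be the ideal with $J$ in the $i$-th place and $E$ in the other places. The homomorphism
$$
\rho^{\otimes n}:C_0([0,1)^n)\to E^{\otimes n}
$$
maps $C_0(V_i)$ into $I_i$, and $\bigcap_iI_i=J^{\otimes n}$. The class $(\rho^{\otimes n})_*(\beta_n)$ is, up to sign, the $n$-fold product of $\rho_*(\beta_1)$. It has infinite order by \ref{Kun}.

By \ref{tens}, we get $\sd(E^{\otimes n}\otimes B')\ge n$ for every non-zero unital $B'$. Take $B'=Q\otimes B$ to obtain $\sd(A_n\otimes B)\ge n$. The proof of \ref{tens}, with the factor $Q$, shows that $\dep(A_n)\ge n$. Equality now follows from \ref{OBS}.

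Finally, put $A_\infty=E^{\otimes\infty}\otimes Q$. It is a unital $\JS$-stable ASH-algebra. It has the ideal property, because it is the inductive limit of the algebras $A_n$. For every $n$ it has the form $E^{\otimes n}\otimes B'$ with $B'$ unital. So $\sd(A_\infty)=\infty$.
\end{proof}

\begin{NN}\label{open}
By \cite{ENST}, all the $\JS$-stable algebras in \ref{cube} and \ref{IDEAL} have decomposition rank at most two. So, among $\JS$-stable ASH-algebras, decomposition rank does not control the dimension of subhomogeneous approximations.

For the algebras $C(X)\otimes Q$ and $A_n$ the lower bound of \ref{OBS} gives the exact value of $\sd$. We do not know whether $\sd(A)$ is finite for every $\JS$-stable ASH-algebra of finite depth. The case of real rank zero is of particular interest. There all exponential maps vanish, so the depth is zero and our obstruction says nothing.
\end{NN}

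\end{document}
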